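\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\f}{\varphi}
\newcommand{\dbar}{\overline{\partial}}

\title{A short proof of Lang's conjecture for quotients of bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boucksom and Diverio proved that if a cover of a compact K\"ahler manifold
carries a bounded strictly plurisubharmonic function, then the manifold is
hyperbolic and canonically polarized, and all its subvarieties are of general
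type. We give a simpler proof. A single $L^2$ canonical form on the cover,
weighted by the given function and maximized along the fibres, defines a
positively curved metric on the canonical bundle of the base. The theorem then
follows from one standard $\dbar$-lemma, used twice.
\end{abstract}

\maketitle

\section{Introduction}

Brody's theorem \cite{Bro78} says that a compact complex manifold is Kobayashi
hyperbolic as soon as it receives no nonconstant holomorphic map from $\C$. In
the projective setting, Lang proposed an algebraic description of this property.

\begin{conj}[{\cite[Conjecture 5.6]{Lan86}}]
The hyperbolic projective varieties are exactly those all of whose subvarieties
are of general type.
\end{conj}

In this note, manifolds and covers are connected. Subvarieties are closed,
irreducible and of positive dimension, and the whole space counts as one of
them. A variety is of general type when a resolution $Z$ of it satisfies
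$h^0(Z,mK_Z)\ge c\,m^{\dim Z}$ for some $c>0$ and infinitely many $m$.

The conjecture was checked for K\"ahler metrics of negative holomorphic sectional
curvature in \cite{Gue22}, for K\"ahler hyperbolic manifolds in \cite{BDET}, and
for compact free quotients of bounded domains by Boucksom and Diverio
\cite{BD21}. Our aim is to simplify the proof of this last result, in the full
generality in which it was obtained.

\begin{defi}[\cite{BD21}]
A plurisubharmonic (psh) function $\f$ is \emph{strictly psh at $p$} if, in local
coordinates, $\f-c|z|^2$ is psh near $p$ for some $c>0$. A complex manifold is
\emph{of bounded type} if some bounded psh function on it is strictly psh at
every point. This function need not be continuous.
\end{defi}

\begin{thmA}[Boucksom--Diverio]
Suppose that a compact K\"ahler manifold $X$ has an \'etale cover $\tilde X$ of
bounded type. Then:
\begin{itemize}
\item[(i)] $X$ is hyperbolic in the sense of Kobayashi;
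\item[(ii)] the fundamental group of $X$ is large;
\item[(iii)] $K_X$ is ample, and $X$ is projective;
\item[(iv)] all subvarieties of $X$ are of general type.
\end{itemize}
\end{thmA}

The first two points are easy, and we argue as in \cite{BD21}. Let $\f$ be a
bounded strictly psh function on $\tilde X$. Its pull-back by a holomorphic map
is strictly psh wherever that map is an immersion. A holomorphic map $\C\to X$
lifts to $\tilde X$, and the pull-back of $\f$ is constant, being bounded and
subharmonic on $\C$. The map thus has zero derivative, and Brody's theorem gives
(i).

Point (ii) asserts that the fundamental group of each subvariety $Y$, and even of
its normalization, has infinite image in $\pi_1(X)$. It is enough to prove this
for a resolution $Z$ of $Y$. If the image of $\pi_1(Z)$ were finite, the map
$Z\to X$ would lift to $\tilde X$ on a finite \'etale cover of $Z$. The pull-back
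of $\f$ to this compact manifold would be constant by the maximum principle, and
yet strictly psh at a general point.

\medskip

The substance of the theorem lies in (iii) and (iv). The proof in \cite{BD21},
which follows an idea of \cite{CZ02} and is extended in \cite{CDG}, uses $L^2$
estimates to show that the Bergman metric of a Galois cover is non-degenerate,
everywhere or generically. It concludes with Kodaira's embedding theorem
\cite{Kod54} for (iii), and with Boucksom's bigness criterion \cite{Bou02} for
(iv). A variant \cite[Remark 2.4]{BD21} replaces this criterion by the theorem of
Gromov and Koll\'ar on Poincar\'e series
\cite[3.2.B]{Gro91}, \cite[13.10]{Kol95}. Recent preprints deduce (iii)
\cite{OAI26} and (iv) \cite{QT26} from hyperbolicity alone. These far more
general results have much longer proofs, based on a variational theory of
extremal discs.

We keep the $L^2$ estimates and dispense with the other tools. Let
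$\pi\colon M\to Z$ be an \'etale cover, $\f$ a bounded strictly psh function on
$M$, and $\eta$ a nonzero $L^2$ holomorphic form of top degree on $M$. Consider
\begin{equation}\label{eq:max}
\psi(x):=\max_{\pi(y)=x}\bigl(\log|\eta(y)|^2+\f(y)\bigr).
\end{equation}
Since $\eta$ is $L^2$, only finitely many sheets compete wherever $\psi$ is
finite. Hence $\psi$, which is a weight on $K_Z$, inherits strict
plurisubharmonicity from $\f$. The lemma that produced $\eta$ on $M$ can now be
applied again on $Z$, where it produces enough pluricanonical forms to give (iii)
and (iv) at once. No Bergman kernel, group action, embedding theorem or bigness
criterion is needed.

The same argument gives the general type assertions of \cite[Theorem B]{BD21}.

\begin{thmB}[Boucksom--Diverio]
Let $X$ be compact K\"ahler, and suppose that some bounded psh function on its
universal cover is strictly psh at some point. Then there is a closed set
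$\Sigma\subsetneq X$ such that every subvariety $Y\not\subset\Sigma$, in
particular $X$, is of general type.
\end{thmB}

The other assertions of that theorem, projectivity and hyperbolicity modulo
$\Sigma$, come from results of Moishezon and Sibony, and we have nothing to add
to them.

Lemma~\ref{lem:jets} below is standard. For the trivial bundle it is essentially
\cite[Lemma 2.2]{BD21}, and on a compact manifold it is the usual way of getting
sections from a singular metric \cite{Dem92}; see also \cite{NR98} for its use on
covers. Summing powers of an $L^2$ form along the fibres is Gromov's method, and
a metric on $K_X$ defined by a supremum occurs in Kikuta's work on the
Carath\'eodory volume form \cite{Kik11}. Our contribution is the weight
\eqref{eq:max}, which we have not seen elsewhere, and the resulting reduction of
(iii) and (iv) to that one lemma.

\section{Fibrewise maxima and pluricanonical forms}

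A \emph{weight} $\psi$ on a holomorphic line bundle $L$ assigns to each local
holomorphic frame $e$ a function $\psi_e$, with $\psi_{ge}=\psi_e-\log|g|^2$. We
call $\psi$ psh, or bounded or strictly psh near a point, when the $\psi_e$ are.
For an $L$-valued form of top degree $u=f\,dz_1\wedge\dots\wedge dz_n\otimes e$,
the measure $|u|^2e^{-\psi}$, given locally by $|f|^2e^{-\psi_e}$ times Lebesgue
measure, does not depend on $z$ or $e$.

Our only analytic input for (iii) and (iv) is the following special case of the
H\"ormander--Demailly existence theorem.

\begin{thm}[{\cite[Th\'eor\`eme 5.1]{Dem82}}]\label{thm:L2}
Let $M$ be a complete K\"ahler manifold of dimension $n$, and $\psi$ a psh weight
on a line bundle $L$. Let $v$ be a smooth, $\dbar$-closed, $L$-valued
$(n,1)$-form with compact support, near each point of which $\psi$ is bounded and
strictly psh. Then $v=\dbar u$ for an $L$-valued $(n,0)$-form $u$ with
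$\int_M|u|^2e^{-\psi}<\infty$.
\end{thm}

A space of sections \emph{generates $1$-jets on} a finite set $S$ if the
$1$-jets of its elements at the points of $S$ can be prescribed arbitrarily and
simultaneously.

\begin{lem}\label{lem:jets}
Let $M$ be a complete K\"ahler manifold, and $\psi$ a psh weight on a line bundle
$L$, bounded and strictly psh near each point of a finite set $S$. For all large
$m$, the holomorphic sections $s$ of $K_M+mL$ with $\int_M|s|^2e^{-m\psi}<\infty$
generate $1$-jets on $S$.
\end{lem}

\begin{proof}
Let $U$ be a disjoint union of coordinate balls centred at the points of $S$, so
small that $L$ is trivial, $\psi$ is bounded and $\psi-c|z|^2$ is psh on $U$, for
some $c>0$. Take $\chi\in C^\infty_c(U)$ equal to $1$ near $S$, and set
$\rho:=(n+1)\chi\log|z|^2$, where $n=\dim M$. This function is psh near $S$,
smooth off $S$, and compactly supported in $U$. So for large $m$ the weight
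$m\psi+\rho$ on $mL$ is psh on $M$ and strictly psh on $U$.

Let $\sigma$ be a holomorphic section of $K_M+mL$ over $U$. As
$\dbar(\chi\sigma)$ has compact support in $U\setminus S$,
Theorem~\ref{thm:L2} gives $u$ with
\[
\dbar u=\dbar(\chi\sigma),\qquad \int_M|u|^2e^{-m\psi-\rho}<\infty .
\]
Then $s:=\chi\sigma-u$ is holomorphic, and $\int_M|s|^2e^{-m\psi}<\infty$ because
$\rho$ is bounded above. Near a point of $S$, the section $u=\sigma-s$ is
holomorphic and $|u|^2|z|^{-2n-2}$ is integrable, so $u=O(|z|^2)$. Thus $s$ and
$\sigma$ have the same $1$-jets on $S$.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:main}
Let $\pi\colon M\to Z$ be an \'etale cover of a compact K\"ahler manifold, and
$S\subset Z$ a nonempty finite set. Suppose that a bounded psh function $\f$ on
$M$ is strictly psh at every point of $\pi^{-1}(S)$. Then $H^0(Z,mK_Z)$ generates
$1$-jets on $S$ for all large $m$.
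\end{prop}

\begin{proof}
A K\"ahler metric on $Z$ pulls back to a complete one on $M$. Choose one point
above each point of $S$, and apply Lemma~\ref{lem:jets} to the trivial bundle on
$M$ with the weight $\f$. We obtain $\eta\in H^0(M,K_M)$, nonzero at the chosen
points, and $\int_M|\eta|^2<\infty$ since $\f$ is bounded.

Let $(B,z)$ be a coordinate ball in $Z$. Identify each sheet $B_j$ of
$\pi^{-1}(B)$ with $B$, write $\eta=f_j\,dz_1\wedge\dots\wedge dz_n$ and
$\f=\f_j$ on $B_j$, and put
\[
\psi_j:=\log|f_j|^2+\f_j,\qquad \psi:=\sup_j\psi_j .
\]
A change of coordinates adds the same Jacobian term to every $\psi_j$, so $\psi$
is a weight on $K_Z$. It is the one described in \eqref{eq:max}.

Let $B'\Subset B$ be a smaller ball. The mean value inequality gives
\[
\sum_j\sup_{B'}|f_j|^2\le C\int_M|\eta|^2<\infty .
\]
As $\f$ is bounded, it follows that
\begin{equation}\label{eq:finite}
\text{for each $t\in\mathbb R$, all but finitely many $\psi_j$ are $\le t$ on $B'$.}
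\end{equation}
Thus $\max(\psi,t)$ is a maximum of finitely many psh functions on $B'$. Letting
$t$ decrease to $-\infty$, we see that $\psi$ is psh.

Now let $B$ and $B'$ be centred at $x\in S$. Some $f_k$ is nonzero at $x$, so
$\psi\ge\psi_k>t$ near $x$ for some $t\in\mathbb R$. By \eqref{eq:finite}, $\psi$
is there the maximum of finitely many $\psi_j$. Each of these is strictly psh at
$x$, because $\f_j$ is. Hence $\psi$ is bounded and strictly psh near $x$.

Lemma~\ref{lem:jets}, applied this time on $Z$ to $L=K_Z$ with the weight $\psi$,
finishes the proof.
\end{proof}

\section{Proof of Theorems A and B}

\subsection{Proof of Theorem A}

Points (i) and (ii) were proved in the introduction. Let $\f$ be a bounded
strictly psh function on $\tilde X$.

For (iii), let $F_m$ be the map to projective space given by $H^0(X,mK_X)$. Take
$x,y\in X$, possibly equal. By Proposition~\ref{prop:main} with $S=\{x,y\}$, some
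$F_m$ is well defined and an injective immersion on a neighbourhood $W$ of $S$.
Taking products of sections shows that the same holds on $W$ for every multiple
of $m$. Finitely many of the sets $W\times W$ cover $X\times X$, and for a common
multiple $m$ of the corresponding integers, $F_m$ is an embedding of $X$. So
$K_X$ is ample and $X$ is projective.

For (iv), let $Y\subseteq X$ be a subvariety of dimension $d$. Let
$f\colon Z\to Y$ be a resolution with $Z$ projective, and $x\in Z$ a point at
which $f\colon Z\to X$ is an immersion. On the universal cover $M$ of $Z$, the
map $f$ lifts to $\tilde f\colon M\to\tilde X$, and the bounded psh function
$\f\circ\tilde f$ is strictly psh at every point above $x$.
Proposition~\ref{prop:main} with $S=\{x\}$ therefore yields $m$ and
$s_0,\dots,s_d\in H^0(Z,mK_Z)$ such that $s_1/s_0,\dots,s_d/s_0$ are local
coordinates at $x$. The monomials of degree $k$ in the $s_i$ are then linearly
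independent, so
\[
h^0(Z,kmK_Z)\ge\binom{k+d}{d}\qquad\text{for all }k\ge1 .
\]
Hence $Y$ is of general type. \qed

\subsection{Proof of Theorem B}

Let $X\setminus\Sigma$ be the set of points having a preimage in the universal
cover $\tilde X$ at which some bounded psh function on $\tilde X$ is strictly
psh. This set is open and nonempty. Given $Y\not\subset\Sigma$, take a resolution
$f\colon Z\to Y$ obtained by blow-ups, so that $Z$ is K\"ahler, and a point
$x\in Z$ with $f(x)\notin\Sigma$ at which $f$ is an immersion. Choose a bounded
psh function $\f$ on $\tilde X$ that is strictly psh at one point above $f(x)$.
If $\gamma_1,\gamma_2,\dots$ are the deck transformations, the bounded psh
function $\sum_k2^{-k}\f\circ\gamma_k$ is strictly psh at all points above
$f(x)$. The proof of (iv) now applies with this function. \qed

\section{An example}

Let $X$ be a compact free quotient of a bounded domain $\Omega\Subset\C^n$ by a
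group $\Gamma$. One can take $\eta=dz_1\wedge\dots\wedge dz_n$ and $\f=|z|^2$, and
the weight \eqref{eq:max} on $K_X$ becomes
\[
\psi(z)=\max_{\gamma\in\Gamma}\bigl(\log|\det\gamma'(z)|^2+|\gamma(z)|^2\bigr).
\]
It is continuous and strictly psh everywhere, although neither term would suffice
alone. With the first term only, one gets a locally finite maximum of
pluriharmonic functions, which is pluriharmonic on a dense open set. With the
second term only, the supremum is a psh function on the compact manifold $X$,
hence constant. The first term confines the maximum to finitely many sheets, and
the second supplies the curvature.

\end{document}
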